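\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RC}{\mathrm{RC}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Murmurations of elliptic curves and the error term of the ratios conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cowan derived a formula for the murmurations of elliptic curves of height at most $H$ from a ratios conjecture and two hypotheses on conductors. We give a short proof of his theorem as stated. The proof shows that the theorem is vacuous, because the error term of the assumed ratios conjecture is too small to be true. We then recover the formula from a ratios conjecture with an arbitrary power saving. For primes of size comparable to $H$, this costs an arbitrarily small power of $\log H$ in the error term.
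\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

He, Lee, Oliver, and Pozdnyakov \cite{HLOP} noticed that averages of $a_p$ over elliptic curves of fixed rank oscillate with $p$. Such \emph{murmurations} have been established for modular forms by Zubrilina \cite{Z}. For elliptic curves ordered by height, Sawin and Sutherland \cite{SS} proved a version in which primes are replaced by integers without small prime factors. For sums over primes and their powers there is a conditional theorem of Cowan \cite{C1}, which is the subject of this paper.

Fix $\omega\in\{\pm1\}$ and integers $r,t$ with $3\nmid r$ and $2\nmid t$. Write $E_{a,b}$ for the curve $y^2=x^3+ax+b$, and set
\[
\cF(H)\coloneqq\big\{E_{a,b} : a\equiv r,\ b\equiv t \ (\mathrm{mod}\ 6),\ |a|^3\le H,\ b^2\le H,\ p^4\mid a\Rightarrow p^6\nmid b\big\}.
\]
Let $\cF(H)^\omega$ be the subset with root number $\omega$. Let $n(H)$ be its size, and let $\langle\,\cdot\,\rangle$ denote the average over $E\in\cF(H)^\omega$. We write $N_E$ for the conductor and $\alpha_p,\overline\alpha_p$ for the Satake parameters, so that $\alpha_p+\overline\alpha_p=a_p(E)/\sqrt p$. The critical line of $L(s,E)$ is $\Re s=\frac12$. The letter $\eta$ denotes an arbitrarily small positive number, on which implied constants may depend.

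It is proved in \cite{C2} that $\#\cF(H)=c_0H^{5/6}+O(H^{1/2})$ with $c_0>0$, and that for $\lambda_1>\lambda_0>4464/\log H$,
\begin{align}
\frac{\#\{E\in\cF(H):\lambda_0<N_E/H<\lambda_1\}}{\#\cF(H)}&=F_N(\lambda_1)-F_N(\lambda_0)+O\big((\log H)^{-1+\eta}\big),\label{dist}\\
\frac{\#\{E\in\cF(H):N_E/H<\lambda_0\}}{\#\cF(H)}&\ll\lambda_0^{5/6}.\label{small}
\end{align}
The function $F_N$ is recalled in Definition~\ref{def:F}, and the Euler product $A$ below in Definition~\ref{def:A}.

\begin{theorem}[{Cowan \cite[Thm.~1.1]{C1}}]\label{thm:main}
Suppose that \eqref{dist}, \eqref{small}, and the ratios conjecture \cite[Conj.~3.7]{DHP} are valid for $\cF(H)^\omega$. If $0<\eps<\frac56$ and $(Hy)^{1/2+\eps}\ll T<Hy$, then
\begin{equation}\label{murm}
\begin{split}
&\bigg\langle\frac1{\sqrt{Hy}}\sum_{p^k<Hy,\ p\nmid N_E}(\alpha_p^k+\overline\alpha_p^k)\log p\bigg\rangle\\
&\qquad=\frac{\omega}{2\pi i}\int_0^\infty\!\!\int_{\frac12+\eps-iT}^{\frac12+\eps+iT}\frac{\Gamma(\frac32-s)}{\Gamma(\frac12+s)}\zeta(2s)A(\tfrac12-s,s-\tfrac12)\Big(\frac{4\pi^2y}{\lambda}\Big)^{s-\frac12}\frac{ds}{s}\,F_N'(\lambda)\,d\lambda\\
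&\qquad\quad-\frac1{\sqrt{Hy}}\sum_{p^k<\sqrt{Hy}}\log p+\mathcal E,
\end{split}
\end{equation}
where $\mathcal E\ll H^{5/12+\eps}\#\cF(H)^{-1}y^\eps T^\eps+(\log H)^{-5/6}$.
\end{theorem}

Let $\RC(\theta)$ denote the ratios conjecture for $\cF(H)^\omega$ with error $O(H^{-\theta})$ in the average (Definition~\ref{def:RC}). The hypothesis of Theorem~\ref{thm:main} asserts $\RC(\theta)$ for every $\theta<\frac12$. Cowan doubts this exponent and suggests $\frac5{12}$ instead \cite[\S4.1]{C1}. Neither is possible.

\begin{theorem}\label{thm:false}
For each $\omega$, the statement $\RC(\theta)$ is false for every $\theta>\frac13$.
\end{theorem}

Theorem~\ref{thm:main} follows at once, for all values of its parameters, and it is vacuous. If its implied constant is uniform in $y$, then every proof of it must refute the hypotheses (Remark~\ref{rem:uniform}).

The reason for Theorem~\ref{thm:false} is simple. When $H^{1/3}$ passes a suitable multiple of $5$, about $H^{1/2}$ curves join the family at once. All of them have $a_5=0$, and the error term has no room for so many atypical curves. The proof uses no explicit formula, no logarithmic derivatives, and neither \eqref{dist} nor \eqref{small}.

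This leaves formula \eqref{murm} in need of a weaker hypothesis. Any power saving will do.

\begin{theorem}\label{thm:weak}
Suppose that \eqref{dist} is valid for $\cF(H)^\omega$, and that $\RC(\theta)$ holds for some $\theta>0$. If $0<\eps<\frac14$, $H^{-1+\eps}\le y\le H^{1-\eps}$, and $T\gg(Hy)^{1/2+\eps}$, then \eqref{murm} holds with
\[
\mathcal E\ll_{\theta,\eps,\eta}(1+y^{1/6})(\log H)^{-5/6+\eta}.
\]
\end{theorem}

For fixed $y$ this falls short of Cowan's error term by a factor $(\log H)^\eta$. We cannot remove that factor under these hypotheses, although a slightly stronger form of \eqref{dist} removes it (Remark~\ref{rem:sharp}).

Section~\ref{sec:false} contains the whole proof of Theorems~\ref{thm:main} and~\ref{thm:false}. The use of a quadratic twist there to produce both root numbers is borrowed from Bhargava and Shankar \cite{BS}. The exponent $\frac13$ is familiar from upper bounds for the error in averages over this kind of family; see \cite{C2,K}. Limits on the accuracy of a ratios conjecture were found earlier, for Dirichlet characters, by Fiorilli and Miller \cite{FM}.

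Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}. The plan of inserting the ratios conjecture into Perron's formula is Cowan's, and the Bessel function we use also appears in \cite{Z,SS}. The passage from the conductors to $F_N$ needs a different argument from the one in \cite[\S4.2]{C1}. There the small conductors are handled by a contour shift which leaves a factor $(Hy/T^2)^{-1/4+\eps}$, and this factor is large in the stated range of $T$.

\section{Elliptic curves ordered by height --- The conjectured error term}\label{sec:false}

\subsection{Ratios conjecture}

Let $\mathrm{Tr}_k(p)$ be the trace of the Hecke operator $T_p$ on cusp forms of level $1$ and weight $k$. Put $c_p\coloneqq(1-p^{-1})/(1-p^{-10})$.

\begin{definition}[{\cite{DHP}, as given in \cite[Def.~4.2]{C1}}]\label{def:A}
Set
\[
B(\alpha,\gamma)\coloneqq\prod_pB_p,\qquad A(\alpha,\gamma)\coloneqq\frac{\zeta(1+\alpha+\gamma)}{\zeta(1+2\gamma)}B(\alpha,\gamma),
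\]
where
\[
B_p\coloneqq\frac{1-a_p(E_{r,t})p^{-1-\gamma}+p^{-1-2\gamma}}{1-a_p(E_{r,t})p^{-1-\alpha}+p^{-1-2\alpha}}
\]
for $p=2,3$, and for $p\ge5$
\begin{align*}
B_p\coloneqq1+c_p\bigg(&\frac1{p^{1+2\gamma}}-\frac1{p^{1+\alpha+\gamma}}+\frac{p^{-2-\alpha-\gamma}-p^{-2-2\gamma}}{p^{2+2\alpha}-1}\\
&+\frac{p^{1+2\alpha+\gamma}-p^{1+\alpha+2\gamma}+p^\gamma-p^\alpha}{p^{\frac32+\alpha+2\gamma}}\sum_{m\ge5}\frac{\mathrm{Tr}_{2m+2}(p)}{p^{2m(\alpha+1)+\frac12}}\bigg).
\end{align*}
\end{definition}

By Deligne's bound, the $m$th term of the last sum is at most $mp^{-m(1+2\Re\alpha)}$ in absolute value. So $B$ is an absolutely convergent Dirichlet series when $|\Re\alpha|<\min(\frac14,\Re\gamma)$. Elsewhere $A$ and $B$ are defined by continuation.

The curves in $\cF(H)$ have additive reduction at $2$, so the recipe of \cite{DHP} really gives $B_2=1$. All our arguments work with either choice of $B_2$.

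\begin{definition}\label{def:RC}
$\RC(\theta)$ is the statement that, for each $\eta>0$,
\begin{equation}\label{RC}
\bigg\langle\frac{L(\frac12+\alpha,E)}{L(\frac12+\gamma,E)}-B(\alpha,\gamma)-\omega\Big(\frac{4\pi^2}{N_E}\Big)^{\alpha}\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}B(-\alpha,\gamma)\bigg\rangle\ll H^{-\theta}
\end{equation}
uniformly for $\eta\le\Re\alpha\le\frac14-\eta$, $\eta\le\Re\gamma\le2$, and $|\Im\alpha|,|\Im\gamma|\le H^{1-\eta}$, wherever the terms are finite.
\end{definition}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:false}}

We first check that many of the atypical curves have root number $\omega$. Let
\[
\cG(H)\coloneqq\{E_{a,b}\in\cF(H)^\omega: 5\,\|\,a,\ b^2<|a|^3\}.
\]

\begin{lemma}\label{lem:sign}
For large $H$ we have $\#\cG(H)\gg H^{5/6}$. In particular, $n(H)\asymp H^{5/6}$.
\end{lemma}

\begin{proof}
In our family $D\coloneqq4a^3+27b^2$ is prime to $6$. By Tate's algorithm, $e\coloneqq v_2(N_E)$ depends only on $(a,b)$ modulo a fixed power of $2$. Fix a class modulo that power compatible with $(r,t)$, and impose also
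\[
(a,b)\equiv(r,t)\ (\mathrm{mod}\ 3),\qquad(a,b)\equiv(5,1)\ (\mathrm{mod}\ 25),\qquad(a,b)\equiv(2^e,0)\ (\mathrm{mod}\ 11).
\]
Then $D$ is prime to $330$. There are $I\asymp H^{1/3}$ such $a$ in $(\frac12H^{1/3},H^{1/3}]$, and $J\asymp H^{1/2}$ such $b$ in $(0,\frac13H^{1/2}]$. Every such pair has $b^2<a^3$ and $0<D\le7H$.

If $p^2\mid D$, then either $p$ divides both $a$ and $b$, or $b$ lies in one of at most two classes modulo $p^2$ determined by $a$. So the number of pairs for which $D$ is not squarefree is at most
\[
\sum_{7\le p\le\sqrt{7H}}\Big(\frac{3IJ}{p^2}+O\Big(I+\frac Jp\Big)\Big)\le\big(\tfrac12+o(1)\big)IJ.
\]

For each remaining pair, $E=E_{a,b}$ lies in $\cF(H)$, and $N_E=2^eD\equiv2^{4e+2}$ is a nonzero square modulo $11$. Twisting by a fundamental discriminant $d$ prime to $N_E$ multiplies the root number by $\chi_d(-N_E)$ \cite[\S14.8]{IK}. For $d=-11$ this factor is $-1$. Since $-11\equiv1\pmod 6$, one of $E_{a,b}$ and its twist $E_{11^2a,-11^3b}$ lies in $\cG(11^6H)$. Hence $\#\cG(11^6H)\gg IJ$.
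\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:false}]
Suppose that $\RC(\theta)$ holds with $\theta>\frac13$. We may assume $\theta\le\frac12$. In \eqref{RC} take $\gamma=1$ and $\alpha=s-\frac12$ with $\Re s=\frac58$. We will extract the coefficient of $5^{-s}$.

For $p\ge5$, the expansion of $B_p$ in powers of $p^{-s}$ begins
\[
B_p=(1+c_pp^{-1-2\gamma})-c_pp^{-\frac12-\gamma}p^{-s}+\cdots.
\]
The constant terms of $B_2$ and $B_3$ are also positive. So the coefficient $C$ of $5^{-s}$ in $B(s-\frac12,\gamma)$ is nonzero.

Choose $\phi\in C_c^\infty((4,6))$ with $\phi(5)=1$. Multiply \eqref{RC} by $n(H)\cM\phi(s)/2\pi i$, where $\cM$ is the Mellin transform, and integrate over $\Re s=\frac58$. The range $|\Im s|>H^{1/2}$ is negligible, because $\cM\phi$ decays faster than any power and each term of \eqref{RC} is $\ll(H|s|)^{O(1)}$ by the convexity bound. Since $L(s,E)$ is entire, Mellin inversion gives
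\begin{equation}\label{coef}
\sum_{E\in\cF(H)^\omega}\bigg(\frac{a_5(E)}{\sqrt5\,L(\frac12+\gamma,E)}-C-\kappa(N_E)\bigg)\ll H^{\frac56-\theta}.
\end{equation}
Here $\kappa(N)\ll N^{-1/8}$ is the integral of the last term of \eqref{RC}. The summand does not depend on $H$.

Let $m$ be a positive integer with $5\,\|\,m$. As $m^3$ is not a square, $\cF(m^3)^\omega\setminus\cF(m^3-1)^\omega$ consists of the curves $E_{a,b}\in\cG(m^3)$ with $|a|=m$. Take the difference of \eqref{coef} at heights $m^3$ and $m^3-1$, and sum over these $m\le H^{1/3}$. The result is a sum over $\cG(H)$. Each curve in $\cG(H)$ reduces to $y^2=x^3+b$ modulo $5$, and cubing permutes $\mathbb F_5$, so $a_5(E)=0$. Therefore
\[
\sum_{E\in\cG(H)}\big(C+\kappa(N_E)\big)\ll H^{\frac13+\frac56-\theta}=o(H^{5/6}).
\]
Only finitely many elliptic curves have a given conductor \cite[Thm.~IX.6.1]{Sil}, so the left side is $(C+o(1))\#\cG(H)$. This contradicts Lemma~\ref{lem:sign}, which proves Theorem~\ref{thm:false} and hence Theorem~\ref{thm:main}.
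\end{proof}

\begin{remark}\label{rem:uniform}
Take $Hy=\frac92$, $T=4$, and $\eps=\frac18$ in Theorem~\ref{thm:main}, and let $H\to\infty$. The integral in \eqref{murm} and the stated bound for $\mathcal E$ both tend to $0$. As $2\mid N_E$, what remains is $a_3(E_{r,t})\log3/\sqrt3=-\log2$. This is false, since $a_3(E_{r,t})$ is an integer. So the version of Theorem~\ref{thm:main} that is uniform in $y$ is equivalent to the failure of its hypotheses.
\end{remark}

\section{Elliptic curves ordered by height --- Any power saving}\label{sec:weak}

This section proves Theorem~\ref{thm:weak}. Throughout, $H$ is large and implied constants may depend on $\theta$ and $\eps$.

\subsection{The murmuration kernel}

Let $|\Re\alpha|,|\Re\gamma|\le\sigma<\frac14$. Expand the Euler factor $B_p(1-p^{-1-2\gamma})/(1-p^{-1-\alpha-\gamma})$ of $A$ in monomials in $p^{\pm\alpha}$ and $p^{-\gamma}$. Since $c_p=1+O(1/p)$, the terms other than $1$ have total absolute value $O(p^{-2+4\sigma})$. Thus $A$ is holomorphic and bounded in this region, and there is an expansion
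\[
A(-z,z)=\sum_{q\in\mathbb Q_{>0}}g(q)q^{-z}
\]
which converges absolutely for $|\Re z|<\frac14$.

For $u>0$ and $0<c<\frac14$, define
\[
G(s)\coloneqq(4\pi^2)^{s-\frac12}\frac{\Gamma(\frac32-s)}{\Gamma(\frac12+s)}\zeta(2s)A(\tfrac12-s,s-\tfrac12),\qquad K(u)\coloneqq\frac1{2\pi i}\int_{(\frac12+c)}G(s)u^{s-\frac12}\frac{ds}s.
\]
Stirling's formula gives $G(s)\ll_c|s|^{-2c}$ on the line of integration. So $K$ does not depend on $c$, and
\begin{equation}\label{trunc}
\frac1{2\pi i}\int_{\frac12+c-iT}^{\frac12+c+iT}G(s)u^{s-\frac12}\frac{ds}s=K(u)+O_c\big((u/T^2)^c\big).
\end{equation}

\begin{lemma}\label{lem:kernel}
The function $K$ is bounded. Moreover, let $M,\delta,\lambda_0>0$, and let $\nu$ be a finite signed measure on $(0,\infty)$ with
\[
|\nu((0,\lambda])|\le M\delta\quad\text{and}\quad|\nu|((0,\lambda])\le M\lambda\qquad\text{for all }\lambda\ge\lambda_0.
\]
Then $\int K(y/\lambda)\,d\nu(\lambda)\ll M(\lambda_0+\delta^{5/6}y^{1/6})$ for all $y>0$.
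\end{lemma}

\begin{proof}
Let $k(u)\coloneqq u^{-1/2}\int_0^uJ_1(2\sqrt v)\,dv$. From $J_1=-J_0'$ and $J_0(v),J_1(v)\ll v^{-1/2}$ we get
\[
k(u)\ll\min(u^{1/4},u^{-1/4}),\qquad uk'(u)\ll u^{1/4}.
\]
By \cite[6.561.14]{GR}, $\int_0^\infty J_1(2\sqrt v)v^{-s}dv=\Gamma(\frac32-s)/\Gamma(\frac12+s)$ for $\frac14<\Re s<\frac32$. Integrate by parts, apply Mellin inversion, and expand the Dirichlet series in $G$. This gives
\begin{equation}\label{bessel}
K(u)=\sum_qg(q)\sum_{m\ge1}\frac1m\,k\Big(\frac{4\pi^2u}{qm^2}\Big).
\end{equation}
With $v=4\pi^2u/q$, the inner sum is $\ll v^{-1/4}\sum_{m\le\sqrt v}m^{-1/2}+v^{1/4}\sum_{m>\sqrt v}m^{-3/2}\ll1$. Hence $K$ is bounded, and the range $\lambda\le\lambda_0$ contributes $O(M\lambda_0)$.

Now let $Y>0$ and put $\lambda_1\coloneqq\delta^{2/3}Y^{1/3}$. Use the bound on $|\nu|$ for $\lambda_0<\lambda\le\lambda_1$, and integrate by parts for $\lambda>\max(\lambda_0,\lambda_1)$. We obtain
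\[
\int_{\lambda>\lambda_0}k(Y/\lambda)\,d\nu(\lambda)\ll M\lambda_1\Big(\frac{\lambda_1}Y\Big)^{1/4}+M\delta\Big(\frac Y{\lambda_1}\Big)^{1/4}\ll M\delta^{5/6}Y^{1/6}.
\]
Insert this in \eqref{bessel}, and note that $\sum_{q,m}|g(q)|q^{-1/6}m^{-4/3}<\infty$.
\end{proof}

\subsection{Explicit formula}

The zero-free region needed to move Perron's contour follows from the ratios conjecture.

\begin{lemma}\label{lem:zeros}
Assume $\RC(\theta)$ and let $E\in\cF(H)^\omega$. If $\frac12+\eta\le\Re s\le2$ and $|\Im s|\le H^{1-\eta}$, then $L(s,E)\ne0$ and $\frac{L'}L(s,E)\ll\log H$.
\end{lemma}

\begin{proof}
Suppose some of these $L$-functions vanish at a point $\frac12+\gamma_0$ of the region, and let $m$ be the largest order of vanishing. For real $\alpha\in[\eta/4,\eta/2]$, the functions $B(\pm\alpha,\gamma)$ are holomorphic at $\gamma_0$. Multiply \eqref{RC} by $(\gamma-\gamma_0)^m$ and let $\gamma\to\gamma_0$. We get $\sum_E\ell_EL(\frac12+\alpha,E)=0$ for all such $\alpha$, where the $\ell_E$ are not all zero and depend only on $L(\cdot,E)$. This contradicts the linear independence of distinct newforms.

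By \cite[Prop.~5.7]{IK},
\begin{equation}\label{partial}
\frac{L'}L(s,E)=\sum_{|\rho-s|<1}\frac1{s-\rho}+O(\log H),
\end{equation}
where the sum is over $O(\log H)$ zeros. Each term is $O(1)$, by the first part with $\eta/2$ in place of $\eta$.
\end{proof}

\begin{remark}
Ratios conjectures are often stated only for $\Re\gamma<\frac14$. Theorem~\ref{thm:false} holds for that version too, with $\gamma=\frac15$ in its proof. The one extra input is $1/L(\frac7{10},E)\ll H^{O(1)}$. The argument above excludes zeros within $\frac1{30}$ of $\frac7{10}$, and the bound follows by integrating \eqref{partial} from $2$ to $\frac7{10}$.
\end{remark}

\begin{proposition}\label{prop:perron}
Assume $\RC(\theta)$ for some $\theta>0$, and let $0<\eps<\frac14$. There is $\beta>0$ such that, for $H^\eps\le x\le H^{2-\eps}$,
\[
\bigg\langle\frac1{\sqrt x}\sum_{p^k<x,\ p\nmid N_E}(\alpha_p^k+\overline\alpha_p^k)\log p\bigg\rangle=\omega\big\langle K(x/N_E)\big\rangle-\frac1{\sqrt x}\sum_{p^k<\sqrt x}\log p+O(H^{-\beta}).
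\]
\end{proposition}

\begin{proof}
Put $U\coloneqq H^{1-\eps/4}$ and $c\coloneqq\min(\theta,\eps)/16$. The Dirichlet coefficients of $-L'/L$ are at most $2\Lambda(m)$ in absolute value, and those at powers of bad primes have total size $O(\log H)$. Apply Perron's formula \cite[Cor.~5.3]{MV} on $\Re s=1+1/\log x$, and move the contour using Lemma~\ref{lem:zeros}. The left side becomes
\[
\frac1{2\pi i}\int_{\frac12+c-iU}^{\frac12+c+iU}\Big\langle-\frac{L'}L(s,E)\Big\rangle x^{s-\frac12}\frac{ds}s+O\Big(\Big(\frac1{\sqrt x}+\frac{\sqrt x}U\Big)\log^2H\Big).
\]
Differentiate \eqref{RC} in $\alpha$ at $\alpha=\gamma=s-\frac12$, using Cauchy's formula on a circle of radius $c/2$. We have $A(z,z)=1$ and $1/\zeta(1+z)=z+O(z^2)$. So, with $A_\alpha\coloneqq\partial A/\partial\alpha$,
\[
\Big\langle-\frac{L'}L(s,E)\Big\rangle=\frac{\zeta'}\zeta(2s)-A_\alpha(s-\tfrac12,s-\tfrac12)+\omega G(s)\big\langle N_E^{\frac12-s}\big\rangle+O(H^{-\theta}).
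\]
We integrate the four terms in turn.
\begin{itemize}
\item By Perron's formula, the first gives $-x^{-1/2}\sum_{p^k<\sqrt x}\log p+O((x^{-1/2}+x^c/U)\log^2H)$.
\item The second gives $O(x^{-1/8}\log H+x^c/U)$, on moving the contour to $\Re s=\frac38$.
\item By \eqref{trunc}, the third gives $\omega\langle K(x/N_E)\rangle+O((x/U^2)^c)$.
\item The fourth gives $O(x^cH^{-\theta}\log H)$.
\end{itemize}
Every error saves a power of $H$, because $x\ge H^\eps$, $\sqrt x/U\le H^{-\eps/4}$, and $x^c\le H^{\min(\theta,\eps)/8}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}

It remains to replace the distribution of $N_E/H$ by $F_N$. Lemma~\ref{lem:kernel} asks for mass about $\lambda$ on $(0,\lambda]$, while the whole family has mass about $\lambda^{5/6}$ there. The excess comes from curves of small height, so we treat one dyadic range of heights at a time.

\begin{definition}[{\cite{C2}, \cite[\S4.2]{C1}}]\label{def:F}
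For $\lambda>0$, set
\[
F_N(\lambda)\coloneqq\frac14\sum_{m\ge1}w(m)\operatorname{area}\big\{(u,v)\in[-1,1]^2:16|4u^3+27v^2|<m\lambda\big\},
\]
where $w(m)\coloneqq\prod_pw_p(v_p(m))$ and the $w_p$ are the following probability distributions on $\mathbb Z_{\ge0}$. We have $w_2(0)=\frac12$, $w_2(1)=w_2(2)=\frac14$, and $w_3(0)=1$. For $p\ge5$,
\[
w_p(0)=\frac{1-p^{-2}}{1-p^{-10}},\qquad w_p(j)=\frac{c_pe_j}{p^{j+1}}\quad(j\ge1).
\]
Here $e_1=e_2=1$, $e_3=1-\frac1p$, $e_4=2-\frac1p$, $e_6=e_7=e_8=3-\frac2p$, and $e_j=2-\frac2p$ otherwise.
\end{definition}

Thus $dF_N=F_N'\,d\lambda$ is a probability measure on $(0,496]$. Put
\[
P(\lambda)\coloneqq F_N(\lambda)-2^{-5/6}F_N(2\lambda).
\]
By scaling, $P$ is given by the same formula as $F_N$, with the square replaced by the region $\frac12<\max(|u|^3,v^2)\le1$. In particular $P$ is nondecreasing. The gradient of $4u^3+27v^2$ vanishes only at the origin, so the $m$th area in $P$ is $\ll\min(1,m\lambda)\le(m\lambda)^{1-\eta}$. Also $\sum_mw(m)m^{1-\eta}$ converges, as its Euler factors are $1+O(p^{-1-\eta})$. Hence
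\begin{equation}\label{Pbound}
P(\lambda)\ll\min(1,\lambda^{1-\eta}),\qquad F_N(\lambda)=\sum_{j\ge0}2^{-5j/6}P(2^j\lambda)\ll\lambda^{5/6}.
\end{equation}

Define a signed measure $\nu_H$ on $(0,\infty)$ by
\[
\nu_H((0,\lambda])\coloneqq Q(\lambda)-n(H)F_N(\lambda)+n(H/2)F_N(2\lambda),
\]
where $Q(\lambda)$ counts the curves in $\cF(H)^\omega\setminus\cF(H/2)^\omega$ with $N_E\le\lambda H$.

\begin{lemma}\label{lem:shell}
Assume \eqref{dist} for $\cF(H)^\omega$. Then $\nu_H$ satisfies the hypotheses of Lemma~\ref{lem:kernel} with $\delta=\lambda_0=5000/\log H$ and $M\asymp H^{5/6}(\log H)^\eta$.
\end{lemma}

\begin{proof}
Let $\lambda\ge\lambda_0$. Since $N_E\le496H$, taking complements in \eqref{dist} gives
\[
\#\{E\in\cF(H)^\omega:N_E\le\lambda H\}=n(H)F_N(\lambda)+O(M\delta).
\]
Subtracting the same estimate at $(H/2,2\lambda)$ gives $\nu_H((0,\lambda])\ll M\delta$.

The same subtraction for the whole family $\cF(H)$ gives $Q(\lambda)\le c_0H^{5/6}P(\lambda)+O(M\delta)$. Now write
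\[
\nu_H((0,\lambda])=Q(\lambda)-n(H)P(\lambda)+\big(n(H/2)-2^{-5/6}n(H)\big)F_N(2\lambda).
\]
The first two terms are $O(M\lambda)$ by \eqref{Pbound}. So is the left side, and therefore so is the third term. Each of the three terms is monotone in $\lambda$ and vanishes at $0$. Hence $|\nu_H|((0,\lambda])\ll M\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Fix $x\coloneqq Hy$, and for $h\le H$ put
\[
R(h)\coloneqq\sum_{E\in\cF(h)^\omega}K\Big(\frac x{N_E}\Big)-n(h)\int K\Big(\frac x{\lambda h}\Big)\,dF_N(\lambda).
\]
For $\sqrt H\le h\le H$, Lemmas~\ref{lem:kernel} and~\ref{lem:shell} give
\[
R(h)-R(h/2)=\int K\Big(\frac x{\lambda h}\Big)\,d\nu_h(\lambda)\ll\big(h^{5/6}+h^{2/3}x^{1/6}\big)(\log H)^{-5/6+\eta}.
\]
For $h<\sqrt H$ we have $R(h)\ll H^{5/12}$, because $K$ is bounded. Sum over $h=H,H/2,H/4,\dots$, and divide by $n(H)\asymp H^{5/6}$ (Lemma~\ref{lem:sign}). This gives
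\[
\big\langle K(x/N_E)\big\rangle=\int K(y/\lambda)F_N'(\lambda)\,d\lambda+O\big((1+y^{1/6})(\log H)^{-5/6+\eta}\big).
\]
Substitute this into Proposition~\ref{prop:perron}. Finally, replace $K(y/\lambda)$ by the truncated integral in \eqref{trunc} with $c=\eps$. By \eqref{Pbound}, the cost is
\[
\ll(y/T^2)^\eps\int\lambda^{-\eps}\,dF_N(\lambda)\ll H^{-\eps}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that \eqref{dist} holds for $\cF(H)^\omega$ with error $O((\log H)^{-\tau})$ for some $\tau>1$. Then Lemma~\ref{lem:shell} holds with $\delta=(\log H)^{-\tau}$ and the same $\lambda_0$ and $M$. The proof above then gives $\mathcal E\ll(1+y^{1/6})(\log H)^{-5/6}$, which is Cowan's error term for fixed $y$.
\end{remark}

\end{document}
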